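\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\crad}{\operatorname{cr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\CLE}{\mathrm{CLE}_6}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathcal F}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On deeply nested points of two-dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sites of critical percolation on the triangular lattice that are surrounded by atypically many interface loops. For every nesting rate strictly between the typical and the maximal one, we prove that the counting measure on these sites, divided by a deterministic sequence, converges jointly with the loops. The limit is a conformally covariant random measure, given by an explicit cascade on the Conformal Loop Ensemble $\CLE$, and the excess nesting is geometrically distributed. The same limit describes the high passage times of critical Bernoulli first-passage percolation. In both models the maximum over a domain of size $N$ is $(\nu_\star+o(1))\log N$, where $\nu_\star\approx0.7958$. This gives an exact scaling limit, on the lattice, for sets whose Hausdorff dimension was found in the continuum by Miller, Watson and Wilson.
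\end{abstract}

\maketitle

\section{Introduction}

The interfaces of critical site percolation on the triangular lattice form a system of nested loops. Building on Smirnov's theorem \cite{Sm}, Camia and Newman \cite{CN1,CN2} proved that these loops have a conformally invariant scaling limit, the Conformal Loop Ensemble $\CLE$ of Sheffield \cite{Sh}. Nesting in the continuum is well understood. Schramm, Sheffield and Wilson \cite{SSW} computed the law of the conformal radii of the loops around a given point. It follows that a typical disc of radius $\epsilon$ is surrounded by about $\nu_0\log(1/\epsilon)$ loops, where
\[
\nu_0:=\frac1{2\sqrt3\,\pi}\approx0.0919 .
\]
Miller, Watson and Wilson \cite{MWW1} then showed that rates $\nu$ up to a maximal value $\nu_\star$ occur at exceptional points, and found the Hausdorff dimension of the set of points with each rate. In \cite{MWW2} they constructed the associated nesting field.

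On the lattice, these questions belong to critical first-passage percolation. Kesten and Zhang \cite{KZ} proved a central limit theorem for the passage time to distance $N$. Yao \cite{Y1} related its law to the number of surrounding loops and proved that it grows like $\nu_0\log N$. In \cite{Y2} he carried the large-deviation estimates of \cite{MWW1} over to the lattice and exhibited sites with exceptional growth rates. As far as we know, all results on atypical nesting on the lattice stop at the level of exponents. They do not determine the size of the level set
\begin{equation}\label{E:1.1}
\bigl\{x\colon x\text{ is surrounded by at least }\nu\log N\text{ loops}\bigr\},\qquad \nu_0<\nu<\nu_\star,
\end{equation}
in a domain of size $N$ to better than a factor $N^{o(1)}$, nor how this set is distributed in space.

The discrete Gaussian Free Field was once in the same position. Daviaud \cite{Da} had found the exponents of its level sets, and Biskup and Louidor \cite{BL} later obtained their full scaling limit. The key idea of \cite{BL} is that a spatial Markov property splits the level set into many independent pieces. After a truncation these pieces obey a law of large numbers, so the first moment alone determines the limit as a multiplicative cascade.

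In this paper we use that idea to find the scaling limit of \eqref{E:1.1}. Two difficulties are new. First, there is no Gaussian density, and the probability that a site belongs to \eqref{E:1.1} is known only up to $N^{o(1)}$. We deal with this by proving that \emph{ratios} of such probabilities, for different domains and levels, have explicit limits. Second, the Markov property of the loops produces random fractal domains instead of squares. We handle these through monotonicity, so that sharp asymptotics are needed only in smooth domains.

\section{Main results}

Let $\T\subset\mathbb C$ be the triangular lattice with unit spacing and $0\in\T$. We identify each site with its closed hexagon in the dual lattice, and color the sites blue or yellow, independently and with equal probabilities. A \emph{lattice domain} is a finite, non-empty, connected set $U\subset\T$ whose complement is connected. If $U^c$ is recolored blue, the edges between hexagons of different colors form disjoint simple loops. The \emph{depth} $h^U(x)$ of $x\in U$ is the number of these loops that surround the hexagon $x$ without touching it.

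\subsection{Existence of scaling limit}
Let $\mathfrak D$ be the class of bounded, simply connected planar domains with smooth boundary. For $D\in\mathfrak D$ put $D_N:=\T\cap ND$, which is a lattice domain for large $N$. We write $\D$ for the open unit disc and $B_r:=\T\cap r\D$.

For $\theta>0$ let $\Lambda(\theta)>0$ be the solution of
\begin{equation}\label{E:Lambda}
2\cos\Bigl(\frac\pi3\sqrt{1-12\Lambda}\Bigr)=e^{\theta},
\end{equation}
with the cosine of an imaginary number read as a hyperbolic cosine. The function $\Lambda$ is smooth and strictly convex, and $\Lambda'$ increases from $\nu_0$ to infinity. Given $\nu>\nu_0$, define $\theta=\theta(\nu)$ and $I(\nu)$ by
\[
\Lambda'(\theta)=\nu\qquad\text{and}\qquad I(\nu):=\theta\nu-\Lambda(\theta).
\]
We abbreviate $\Lambda(\theta)$ to $\Lambda$. The maximal rate $\nu_\star\approx0.7958$ is the solution of $I(\nu_\star)=2$.

\begin{theorem}\label{T:main}
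Let $D\in\mathfrak D$ and $\nu\in(\nu_0,\nu_\star)$. There is a finite random measure $Z^D_\nu$, determined by the nested $\CLE$ in $D$, with the following property. Let $a_N$ be any integers with $a_N/\log N\to\nu$, and set
\[
K_N:=\frac2{\sqrt3}\,N^2\,P\bigl(h^{B_N}(0)\ge a_N\bigr),\qquad
\eta^D_N:=\frac1{K_N}\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{h^{D_N}(x)-a_N}.
\]
Then $K_N=N^{2-I(\nu)+o(1)}$ and, jointly with the convergence of the rescaled loops to $\CLE$,
\begin{equation}\label{E:main}
\eta_N^D\ \overset{\mathrm{law}}{\underset{N\to\infty}\longrightarrow}\ Z^D_\nu(dx)\otimes(1-e^{-\theta})\sum_{i\in\Z}e^{-\theta i}\delta_i
\end{equation}
in the vague topology on $\overline D\times(\Z\cup\{+\infty\})$. In a coupling where the loops converge almost surely, the integral of each test function converges in $L^1$.
\end{theorem}

The size of the level set and the maximal depth can be read off from this.

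\begin{corollary}\label{C:size}
In the setting of Theorem~\ref{T:main},
\[
\frac1{K_N}\#\bigl\{x\in D_N\colon h^{D_N}(x)\ge a_N\bigr\}\ \overset{\mathrm{law}}{\underset{N\to\infty}\longrightarrow}\ Z^D_\nu(D).
\]
The expectations converge as well, and the limit is almost surely positive. Moreover,
\[
\frac1{\log N}\max_{x\in D_N}h^{D_N}(x)\ \underset{N\to\infty}\longrightarrow\ \nu_\star\qquad\text{in probability}.
\]
\end{corollary}

\subsection{Properties of the $Z_\nu$-measures}
Consider the nested $\CLE$ in a bounded, simply connected domain $D$. A loop surrounds a point if it has non-zero winding number about it. Put $D^0(x):=D$. For $k\ge1$, let $D^k(x)$ be the component of $x$ in the complement of the $k$-th outermost loop surrounding $x$. We call these sets the \emph{domains of generation $k$}. Writing $\crad(x,D)$ for the conformal radius of $D$ seen from $x$, define
\begin{equation}\label{E:Zk}
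Z^D_{\nu,k}(dx):=e^{\theta k}\crad\bigl(x,D^k(x)\bigr)^{\Lambda}\,dx .
\end{equation}

\begin{theorem}\label{T:prop}
Let $\nu\in(\nu_0,\nu_\star)$. Almost surely, $Z^D_{\nu,k}$ converges vaguely in $D$ as $k\to\infty$. The limit $Z^D_\nu$ is the measure of Theorem~\ref{T:main} when $D\in\mathfrak D$. It has the following properties.
\begin{enumerate}
\item $EZ^D_\nu(dx)=\crad(x,D)^\Lambda dx$.
\item If $f$ is a conformal map with bounded image $f(D)$, then $Z_\nu^{f(D)}\circ f(dx)$ has the law of $|f'(x)|^{2+\Lambda}Z^D_\nu(dx)$.
\item For each $k$, we have $Z^D_\nu=e^{\theta k}\sum_WZ^W_\nu$, where $W$ runs over the domains of generation $k$. Given these domains, the summands are independent and each is built from a $\CLE$ in its domain.
\item Almost surely, $Z^D_\nu$ charges every non-empty open subset of $D$.
\item Almost surely, $k^{-1}\log\crad(x,D^k(x))\to-1/\nu$ for $Z^D_\nu$-almost every $x$.
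\end{enumerate}
\end{theorem}

By (5), the measure lives on points of nesting rate $\nu$, which form a set of Hausdorff dimension $2-I(\nu)$ according to \cite{MWW1}.

\subsection{Connection to first-passage percolation}
Give yellow sites weight one and blue sites weight zero. Let $T^U(x)$ be the least total weight of the sites of $U\smallsetminus\{x\}$ on a path from $x$ to $U^c$. Let $T(x,y)$ be the least weight of a path from $x$ to $y$ in $\T$, endpoints excluded.

\begin{theorem}\label{T:fpp}
For every lattice domain $U$, the fields $T^U$ and $h^U$ have the same law. Hence \eqref{E:main} and Corollary~\ref{C:size} hold with $T^{D_N}$ in place of $h^{D_N}$. In addition, for $D\in\mathfrak D$,
\[
\frac1{\log N}\max_{x,y\in D_N}T(x,y)\ \underset{N\to\infty}\longrightarrow\ 2\nu_\star\qquad\text{in probability}.
\]
\end{theorem}

The identity in law is the color-switching argument of Yao \cite{Y1}, applied at all sites at once.

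\subsection{Remarks and open problems}
We comment on related work and on what we do not prove.

\smallskip\noindent
(1) \emph{Other measures built from loops:} The sequence \eqref{E:Zk} is an additive martingale in the sense of Biggins \cite{Bi}. For $\mathrm{CLE}_4$ with signed loops, Aru, Powell and Sep\'ulveda \cite{APS} showed that a cascade of this kind produces the Liouville measure. Here $\Lambda$ is not quadratic, so the exponents differ from those of Gaussian chaos. Our contribution is the convergence of the lattice level sets.

\smallskip\noindent
(2) \emph{Normalization:} Garban, Pete and Schramm \cite{GPS} obtained scaling limits of the counting measures on pivotal points, clusters and interfaces. Those sets are defined by arm events, while \eqref{E:1.1} constrains a sum over all scales. As in \cite{GPS}, our normalization is a lattice probability, and we identify it explicitly only up to $N^{o(1)}$.

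\begin{problem}
Is $Ee^{\theta h^{B_N}(0)}$ asymptotic to a constant multiple of $N^{\Lambda(\theta)}$?
\end{problem}

\noindent
(3) \emph{The maximum:} Its leading order is the lattice counterpart of a result in \cite{MWW1}, and could presumably also be reached by the methods of \cite{Y2}. We obtain nothing beyond leading order.

\begin{problem}
Show that $\max_xh^{D_N}(x)$ is tight around its median, and find that median up to a bounded error.
\end{problem}

\noindent
(4) \emph{Other rates and models:} We use monotonicity in a direction that does not cover $\nu<\nu_0$. Convergence of nested loops for critical random-cluster models with $1\le q<4$ has been announced in \cite{OA}. We expect an analogue of Theorem~\ref{T:main} there, but have not checked the necessary estimates.

\subsection{Proof strategy}
Seen from one site, the nested loops form a Markov chain on lattice domains, and the depth counts its steps. In Section~\ref{S:first} we tilt this chain exponentially. The tilted chain forgets its initial domain, much as in Kesten's construction of the incipient infinite cluster \cite{Ke} and the couplings of \cite{GPS}. Comparison with the continuum martingale then shows how the first moment depends on the domain. To find how it depends on the level, we extract a binomial summand from the depth. This combines Nummelin's splitting \cite{Nu} with the Bernoulli-part method \cite{Mc}.

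Section~\ref{S:second} carries out the idea of \cite{BL}. We condition on $k$ generations of loops, and discard the sites whose later domains shrink too slowly; see also \cite{Be} for truncations of this type. A second moment estimate shows that the level set is then close to its conditional expectation, which converges to \eqref{E:Zk}. Section~\ref{S:main} deduces the theorems. The Appendix contains the percolation estimates and the facts we quote about $\CLE$.

\section{First moment calculations}\label{S:first}

\subsection{Generations of lattice domains}
Let $U$ be a lattice domain. Write $\mathcal B$ for the set of blue sites of $U$ that are joined to $U^c$ by a blue path, and $\mathcal Y$ for the set of yellow sites of $U$ adjacent to $\mathcal B\cup U^c$. The components of $U\smallsetminus(\mathcal B\cup\mathcal Y)$ are the \emph{children} of $U$. Each child $W$ is a lattice domain whose outer vertex boundary $\partial W$ lies in $\mathcal Y$. Given $\mathcal B$ and $\mathcal Y$, the colors in the children are still independent and fair.

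We repeat this construction inside each child. Under the \emph{alternating rule} the two colors exchange roles at each generation, and under the \emph{plain rule} they do not. By color symmetry, both rules produce trees of domains with the same law. Let $U^k(x)$ be the domain of generation $k$ that contains $x$, with $U^0(x):=U$ and $U^k(x):=\emptyset$ if there is none.

\begin{lemma}\label{L:tree}
The number $\max\{k\colon U^k(x)\ne\emptyset\}$ equals $h^U(x)$ under the alternating rule and $T^U(x)$ under the plain rule.
\end{lemma}

\begin{proof}
Both $h^U$ and $T^U$ vanish on $\mathcal B\cup\mathcal Y$. Let $x$ lie in a child $W$. The loops surrounding $x$ are one outermost loop, which does not touch $x$, and the loops that surround $x$ when $W^c$ is recolored yellow. A path from $x$ leaves $W$ through a site of $\mathcal Y$, and can continue from there to $U^c$ at no cost. So each field equals one plus its version in $W$, and the claim follows by induction.
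\end{proof}

In the rest of this section we take $x=0$ and use the plain rule. The sequence $U^k:=U^k(0)$ is a Markov chain absorbed at $\emptyset$. We denote its law by $P_U$ and its transition kernel by $p$, and put $h:=\max\{k\colon U^k\neq\emptyset\}$, with $h:=-1$ if the chain starts at $\emptyset$. For a connected set $S\ni0$,
\begin{equation}\label{E:circuit}
S\subset U^1\quad\Longleftrightarrow\quad\text{some yellow circuit in }U\smallsetminus S\text{ surrounds }S.
\end{equation}
Indeed, such a circuit keeps $\mathcal B\cup\mathcal Y$ out of its interior, and $\partial U^1$ contains one. It follows that the chain is monotone: $U\subset V$ implies $U^k\subset V^k$ for all $k$.

Let $\rho(U):=\min\{|z|\colon z\in\T\smallsetminus U\}$. This quantity decreases strictly at each step until absorption. For $r,s\ge1$ define
\[
\tau_s:=\min\{k\colon\rho(U^k)<s\},\qquad\sigma_r:=\min\{k\colon U^k\subset B_r\},
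\]
so that $h=\tau_1-1$. The next lemma, proved in the Appendix, contains the lattice estimates we need.

\begin{lemma}\label{L:perc}
There are constants $\alpha>0$ and $r_0\ge4$ for which the following holds.
\begin{enumerate}
\item For all $K,\lambda>0$, the expectation $E_Ue^{\lambda\sigma_r}$ is bounded uniformly over $r\ge1$ and $\rho(U)\le Kr$.
\item If $1\le K\le t\le\rho(U)$, then $p(U,\{\rho<t/K\})\le CK^{-\alpha}p(U,\{\rho<t\})$.
\item For each $r\ge r_0$ there is a probability measure $\mu_r$ on domains $W$ with $B_{r/4}\subset W\subset B_{r/2}$ such that $p(U,\cdot)\ge c_K\mu_r$ whenever $2r\le\rho(U)\le Kr$. Here $c_K>0$ depends only on $K$.
\end{enumerate}
\end{lemma}

\subsection{The tilted chain}
Fix $\theta>0$. From now on constants may depend on $\theta$ and change from line to line. Put $w_s(U):=E_Ue^{\theta\tau_s}$, which is non-decreasing in $U$. The Markov property at time $\sigma_r$ and Lemma~\ref{L:perc}(1) give, uniformly in $r,s\ge1$,
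\begin{equation}\label{E:harnack}
w_s(U)\le C_K\,w_s(B_r)\qquad\text{whenever }\rho(U)\le Kr .
\end{equation}
Let $\wt P^s_U$ be the law of the chain stopped at $\tau_s$ and weighted by $e^{\theta\tau_s}/w_s(U)$. This is a Markov chain with kernel
\[
\wt p^{\,s}(U,W)=e^\theta p(U,W)\,\frac{w_s(W)}{w_s(U)},\qquad\rho(U)\ge s.
\]

\begin{lemma}\label{L:tilt}
The following bounds hold uniformly in $s\ge1$.
\begin{enumerate}
\item If $s\le t\le\rho(U)$ and $1\le K\le t$, then $\wt P^s_U(\rho(U^{\tau_t})<t/K)\le CK^{-\alpha}$. The same is true under $P_U$.
\item If $r\ge r_0$, $\rho(U)\ge s$ and $2r\le\rho(U)\le Kr$, then $\wt p^{\,s}(U,\cdot)\ge c_K\mu_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:perc}(2) there is $K_0$ such that, for $K_0\le t\le\rho(W)$, at least half of the mass $p(W,\{\rho<t\})$ lies on $\{\rho\ge t/K_0\}$. For $t<K_0$ claim (1) is trivial. By \eqref{E:harnack} and monotonicity, $w_s\le Cw_s(B_t)$ on $\{\rho<t\}$ and $w_s\ge cw_s(B_t)$ on $\{\rho\ge t/K_0\}$. Hence Lemma~\ref{L:perc}(2) holds for $\wt p^{\,s}$ as well. Summing over the paths up to time $\tau_t-1$ gives (1), and the same summation works for $P_U$. For (2), note that $w_s(W)\ge w_s(B_{r/4})\ge c_Kw_s(U)$ on the support of $\mu_r$.
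\end{proof}

Taking $t=\rho(U)$ in (1) bounds the size of a single step. We fix $K_1\ge2$ so that the bound in (1) is at most $1/2$ for $K=K_1$.

\begin{lemma}[Loss of memory]\label{L:memory}
For each $\delta>0$ there is $L$ such that, whenever $s\ge r_0$ and $\rho(U),\rho(V)\ge Ls$, the laws of the terminal domain under $\wt P^s_U$ and $\wt P^s_V$ are within $\delta$ in total variation.
\end{lemma}

\begin{proof}
Fix a set of terminal domains, and let $u(W)$ be the probability under $\wt P^s_W$ of ending in it. Let $\osc(t)$ be the oscillation of $u$ over $\{\rho\ge t\}$. Take $t\ge s$ and $K\ge8K_1$, start from any $W$ with $\rho(W)\ge t':=K^2t$, and stop at $\tau:=(\tau_{t'}+1)\wedge\tau_s$.

With probability at least $1/2$, the value of $\rho$ at time $\tau_{t'}$ lies in $[t'/K_1,t')$. By Lemma~\ref{L:tilt}(2), the law of the domain at time $\tau$ therefore dominates $c\mu_r$, where $r:=t'/(2K_1)$ and $c>0$ depends on neither $K$ nor $W$. Two applications of Lemma~\ref{L:tilt}(1) show that this law gives mass at most $CK^{-\alpha}$ to $\{\rho<t\}$. Since $u(W)$ is the average of $u$ under this law and $0\le u\le1$,
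\[
\osc(K^2t)\le(1-c)\osc(t)+CK^{-\alpha}.
\]
Iteration yields $\osc(K^{2m}s)\le(1-c)^m+CK^{-\alpha}/c$. Now choose $K$ and $m$ large.
\end{proof}

\subsection{Dependence on the domain}
The next lemma applies to any approximate eigenfunction of the chain. We will use it twice.

\begin{lemma}\label{L:ratio}
Let $R\to\infty$ along a sequence, and let $F_R$ be non-negative, non-decreasing functions of the state of the chain. Suppose there is a constant $C$ such that, for each fixed $L>1$ and $s:=R/L$,
\begin{enumerate}
\item[(a)] $0<\sup_{\rho(W)<s}F_R(W)\le CF_R(B_{s/K_1})$ for all large $R$;
\item[(b)] $E_U[e^{\theta\tau_s}F_R(U^{\tau_s})]=(1+o(1))F_R(U)$, uniformly over $s\le\rho(U)\le LR$.
\end{enumerate}
Then for all $V\in\mathfrak D$ and all sites $x_R$ with $x_R/R\to x\in V$,
\[
\frac{F_R(V_R-x_R)}{F_R(B_R)}\ \longrightarrow\ \crad(x,V)^\Lambda .
\]
\end{lemma}

\begin{proof}
Write $\crad(W)$ for the conformal radius from $0$ of the union of the hexagons of $W$, with $\crad(\emptyset):=0$. By Koebe's theorem, $\crad(W)$ is comparable to $\rho(W)$. Put
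\[
H(U):=E_U\bigl[e^{\theta\tau_s}\crad(U^{\tau_s})^\Lambda\bigr].
\]
We first show that, for all large $L$ outside a countable set,
\begin{equation}\label{E:H}
R^{-\Lambda}H(V_R-x_R)\ \longrightarrow\ \crad(x,V)^\Lambda .
\end{equation}
Let $\tau$ be the first $k$ for which the $\CLE$ domain $V^k(x)$ has a boundary point at distance less than $1/L$ from $x$. Exclude those $L$ for which one of the distances from $x$ to $\partial V^k(x)$ equals $1/L$ with positive probability. By Lemma~\ref{L:cara}, the pair $(\tau_s,\crad(U^{\tau_s})/R)$ converges in law to $(\tau,\crad(x,V^\tau(x)))$. Since $\tau_s\le\sigma_{s/2}$, Lemma~\ref{L:perc}(1) gives uniform integrability, and also $Ee^{\theta\tau}<\infty$. By Theorem~\ref{T:SSW}, the sequence $e^{\theta k}\crad(x,V^k(x))^\Lambda$ is a martingale. Up to time $\tau$ it is dominated by $Ce^{\theta\tau}$, so optional stopping proves \eqref{E:H}. This includes the case $V=\D$, $x_R=0$.

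Next consider $\varphi_1:=F_R/F_R(B_{s/K_1})$ and $\varphi_2:=(\crad/s)^\Lambda$. Both are bounded above on $\{\rho<s\}$ and bounded away from zero on $\{\rho\ge s/K_1\}$, with constants independent of $L$. For $U=V_R-x_R$ and for $U=B_R$, condition (b) gives
\[
\frac{F_R(U)}{H(U)}=(1+o(1))\,\frac{F_R(B_{s/K_1})}{s^\Lambda}\,\frac{\wt E^s_U\varphi_1(U^{\tau_s})}{\wt E^s_U\varphi_2(U^{\tau_s})}.
\]
Both expectations are bounded away from zero, by the choice of $K_1$. By Lemma~\ref{L:memory}, their values for the two choices of $U$ differ by an amount that is uniformly small once $L$ is large. The claim follows from \eqref{E:H} on letting $R\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{corollary}\label{C:exp}
We have $w_1(U)=\rho(U)^{\Lambda(\theta)+o(1)}$ as $\rho(U)\to\infty$. Moreover, for each $\epsilon>0$ there is $C$ such that
\begin{equation}\label{E:sigma}
E_Ue^{\theta\sigma_r}\le C(R/r)^{\Lambda(\theta)+\epsilon}\qquad\text{whenever }1\le r\le R\text{ and }\rho(U)\le R.
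\end{equation}
\end{corollary}

\begin{proof}
The function $F_R:=w_1$ satisfies (a) by \eqref{E:harnack}, and satisfies (b) exactly. Taking $V=2\D$ gives $w_1(B_{2R})/w_1(B_R)\to2^\Lambda$. With monotonicity and \eqref{E:harnack}, this proves the first claim, and also that $w_1(B_R)/w_1(B_r)\le C(R/r)^{\Lambda+\epsilon}$. For $\rho(U)\ge r$, Lemma~\ref{L:tilt}(1) and \eqref{E:harnack} give
\[
w_1(U)=w_r(U)\,\wt E^r_Uw_1(U^{\tau_r})\ge c\,w_r(U)\,w_1(B_r).
\]
Hence $w_r(U)\le C(R/r)^{\Lambda+\epsilon}$, which is trivial for $\rho(U)<r$. Finally, $E_Ue^{\theta\sigma_r}\le Cw_r(U)$ by the Markov property at $\tau_r$ and Lemma~\ref{L:perc}(1).
\end{proof}

\subsection{Dependence on the level}
For integer $a$, put $q_U(a):=P_U(h\ge a)$ and $Q(r,a):=q_{B_r}(a)$. The function $q_U(a)$ is non-decreasing in $U$, and
\begin{equation}\label{E:markov}
q_U(a)=E_U\,q_{U^\tau}(a-\tau)\qquad\text{for every stopping time }\tau\le\tau_1 .
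\end{equation}
In this subsection $\nu>\nu_0$ is arbitrary and $\theta=\theta(\nu)$.

\begin{lemma}\label{L:level}
Along any sequence with $\rho(U)\to\infty$ and $a/\log\rho(U)\to\nu$,
\[
\frac{q_U(a+1)}{q_U(a)}\longrightarrow e^{-\theta}\qquad\text{and}\qquad q_U(a)=\rho(U)^{-I(\nu)+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $\ell:=\log\rho(U)$ and $g(k):=\wt P^1_U(h=k)$. We first show that for each $\delta\in(0,1/4)$ there is $c>0$ such that, for large $\ell$ and all $k$,
\begin{equation}\label{E:smooth}
|g(k\pm1)-g(k)|\le\delta g(k)+e^{-c\ell}.
\end{equation}
Let $\rho(W)\ge16r_0$ and write $\mu^W:=\mu_{\rho(W)/16}$. By Lemma~\ref{L:tilt}(2), the law of the tilted chain after one step from $W$ dominates $c_0\mu^W$ for some constant $c_0>0$. The same holds after two steps, because the first step has a component proportional to $\mu_{\rho(W)/2}$.

We run the chain in stages, as long as $\rho\ge16r_0$. In a stage that starts at $W$, toss a fair coin $\xi\in\{1,2\}$ and take $\xi$ steps, or fewer if absorbed. By the domination above, we can realize the stage so that it is a \emph{success} with probability $c_0$, independently of $\xi$, and so that a success ends in a domain drawn from $\mu^W$, again independently of $\xi$. Let $S$ be the number of successes. The coins of the successful stages affect nothing but the number of steps. Hence $h=h'+h''$ where, given $(h',S)$, the variable $h''$ is binomial with parameters $S$ and $1/2$.

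By Lemma~\ref{L:tilt}(1), the decrease of $\log(\rho\vee1)$ in one step has a uniform exponential tail given the past. For small $\epsilon>0$, there are therefore at least $\epsilon\ell$ stages and at least $c_0\epsilon\ell/2$ successes, except with probability $e^{-c\ell}$. The binomial probabilities $b_m(j)=\binom mj2^{-m}$ satisfy $|b_m(j\pm1)-b_m(j)|\le\delta b_m(j)+e^{-cm}$ for large $m$ and all $j$. Averaging over $(h',S)$ proves \eqref{E:smooth}.

Next, Corollary~\ref{C:exp} at parameters $\theta$ and $\theta+\lambda$ shows that
\[
\ell^{-1}\log\wt E^1_Ue^{\lambda h}\longrightarrow\Lambda(\theta+\lambda)-\Lambda(\theta),\qquad|\lambda|<\theta.
\]
By Chernoff's bound, $h/\ell\to\nu$ in probability under $\wt P^1_U$. Hence $g(k_0)\ge1/\ell$ for some $k_0=a+o(\ell)$. Whenever $g(k)\ge e^{-c\ell}/\delta$, inequality \eqref{E:smooth} gives $|g(k\pm1)/g(k)-1|\le2\delta$. By induction from $k_0$, this ratio bound and the bound $g(k)\ge\ell^{-1}2^{-|k-k_0|}$ hold for all $|k-k_0|\le c\ell$. In particular $g(a)=e^{o(\ell)}$ and $g(a+1)/g(a)\to1$. Now
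\[
q_U(a)=w_1(U)\sum_{k\ge a}e^{-\theta(k+1)}g(k),
\]
and the terms with $k>a+c\ell/2$ are negligible compared with the first one. Since $\delta$ is arbitrary,
\[
q_U(a)=(1+o(1))\,\frac{w_1(U)\,e^{-\theta(a+1)}g(a)}{1-e^{-\theta}} .
\]
The same formula holds for $a+1$, and both claims follow.
\end{proof}

Lemma~\ref{L:level} holds along every sequence, and $\theta(\nu)$ is continuous. The convergence is therefore locally uniform in $a/\log\rho(U)\in(\nu_0,\infty)$. The same remark applies to the next result.

\begin{proposition}\label{P:one}
Let $V\in\mathfrak D$, $x_R/R\to x\in V$ and $a_R/\log R\to\nu$. Then for each $i\in\Z$,
\[
\frac{P\bigl(h^{V_R}(x_R)\ge a_R+i\bigr)}{Q(R,a_R)}\ \underset{R\to\infty}\longrightarrow\ e^{-\theta i}\crad(x,V)^\Lambda .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:level} we may take $i=0$. We check the conditions of Lemma~\ref{L:ratio} for $F_R(U):=q_U(a)$, where $a:=a_R$. Let $r:=s/K_1$. There is $M=M(\nu)\ge e^\theta$ such that, for large $R$,
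\[
Q(r,a-j)\le M^jQ(r,a),\qquad j\ge0.
\]
For $j$ up to a small multiple of $\log R$ this follows from the first part of Lemma~\ref{L:level}. For larger $j$ it follows from the second part, since $Q\le1$. Using \eqref{E:markov} at $\sigma_r$ and Lemma~\ref{L:perc}(1), we get
\begin{equation}\label{E:dom}
q_W(a-j)\le E_WQ(r,a-j-\sigma_r)\le CM^jQ(r,a)\qquad\text{for }\rho(W)<s,\ j\ge0 .
\end{equation}
The case $j=0$ is (a).

For (b), write $\tau:=\tau_s$. By \eqref{E:markov} we must compare the means of $q_{U^\tau}(a-\tau)$ and $e^{\theta\tau}q_{U^\tau}(a)$. Fix $m$. On the event $A:=\{\tau\le m,\ \rho(U^\tau)\ge s/m\}$, their ratio tends to one uniformly, by Lemma~\ref{L:level}. On $A^c$, both are at most $CM^\tau q_U(a)$, by \eqref{E:dom} and monotonicity. For fixed $L$, Lemmas~\ref{L:perc}(1) and~\ref{L:tilt}(1) and the Cauchy--Schwarz inequality show that $E_U(M^\tau;A^c)\to0$ as $R\to\infty$ and then $m\to\infty$, uniformly in $U$. This proves (b).
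\end{proof}

We also need a bound that is valid at all smaller scales and lower levels.

\begin{lemma}\label{L:potter}
Let $a_N/\log N\to\nu$, $\epsilon\in(0,\Lambda)$ and $C_0\ge1$. There is $C$ such that for all large $N$, all $1\le r\le C_0N$ and all $j\ge0$,
\[
Q(r,a_N-j)\le C\,e^{(\theta+\epsilon)j}\,(r/N)^{\Lambda-\epsilon}\,Q(N,a_N).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{P:one} we may replace $C_0N$ by $N$ and assume $r\le N$. If $t$ is large and $b/\log t$ is close enough to $\nu$, the same proposition gives
\[
Q(t,b-1)\le e^{\theta+\epsilon}Q(t,b)\qquad\text{and}\qquad Q(t/2,b)\le2^{-(\Lambda-\epsilon)}Q(t,b).
\]
Iterating these proves the claim when $j+\log(N/r)\le\delta\log N$, for some $\delta>0$. In general, Markov's inequality, Corollary~\ref{C:exp} and Lemma~\ref{L:level} give
\[
Q(r,a_N-j)\le w_1(B_r)e^{-\theta(a_N-j)}\le N^{o(1)}e^{\theta j}(r/N)^\Lambda Q(N,a_N),
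\]
uniformly in $r$ and $j$. When $j+\log(N/r)>\delta\log N$, the factor $N^{o(1)}$ is at most $e^{\epsilon j}(N/r)^\epsilon$.
\end{proof}

\section{Truncated second moments}\label{S:second}

From now on $D$, $\nu$ and $a_N$ are as in Theorem~\ref{T:main}, and we use the alternating rule. Write $h:=h^{D_N}$ and
\[
\zeta_N:=\frac1{K_N}\sum_{x\in D_N}1_{\{h(x)\ge a_N\}}\,\delta_{x/N}.
\]
Let $\FF_{N,k}$ be generated by the domains $D_N^k(x)$ of generation $k$ and the colors outside them. Since $D_N-x\subset B_{C_0N}$ for some $C_0=C_0(D)$, Lemma~\ref{L:potter} gives
\begin{equation}\label{E:first}
\max_{x\in D_N}P\bigl(h(x)\ge a_N-1\bigr)\le CQ(N,a_N).
\end{equation}

\subsection{Truncated level sets}
The assumption $\nu<\nu_\star$ says that $\theta\nu<2+\Lambda$. We can thus fix $\beta$ with
\begin{equation}\label{E:beta}
\frac\theta{2+\Lambda}<\beta<\frac1\nu .
\end{equation}
Put $r_j:=Ne^{-\beta j}$ and $J:=\lfloor\beta^{-1}\log N\rfloor$. For $k\le J$ define
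\[
\mathcal G_k(x):=\bigcap_{j=k}^J\bigl\{D_N^j(x)\subset x+B_{r_j}\bigr\},\qquad
\Gamma_{N,k}:=\bigl\{x\in D_N\colon h(x)\ge a_N,\ \mathcal G_k(x)\text{ occurs}\bigr\}.
\]
The upper bound in \eqref{E:beta} makes the truncation harmless, and the lower bound controls the second moment. In the next two lemmas, $c,C>0$ do not depend on $k$ or $N$, and $N$ is large.

\begin{lemma}\label{L:bad}
For all $x\in D_N$, we have $P(h(x)\ge a_N,\ \mathcal G_k(x)^c)\le Ce^{-ck}Q(N,a_N)$.
\end{lemma}

\begin{proof}
Since $\beta\Lambda'(\theta)<1$, there is $\theta'>\theta$ with $\beta(\Lambda(\theta')-\Lambda(\theta))<\theta'-\theta$. Consider the chain started from $D_N-x$. The $j$-th condition in $\mathcal G_k(x)$ fails exactly when $\sigma:=\sigma_{r_j}$ exceeds $j$. Take $\epsilon>0$ small. By the Markov property, Lemma~\ref{L:potter} and \eqref{E:sigma} at parameter $\theta'$,
\begin{align*}
P\bigl(h(x)\ge a_N,\ \sigma>j\bigr)&\le E\bigl[Q(r_j,a_N-\sigma);\,\sigma>j\bigr]\\
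&\le CQ(N,a_N)\,e^{-\beta j(\Lambda(\theta)-\epsilon)}\,e^{-(\theta'-\theta-\epsilon)j}\,Ee^{\theta'\sigma}\\
&\le CQ(N,a_N)\,e^{j[\beta(\Lambda(\theta')-\Lambda(\theta))-(\theta'-\theta)+(1+2\beta)\epsilon]}.
\end{align*}
The square bracket is negative for small $\epsilon$. Summing over $j\ge k$ completes the proof.
\end{proof}

\begin{lemma}\label{L:second}
With $W$ running over the domains of generation $k$,
\[
E\sum_W|\Gamma_{N,k}\cap W|^2\le Ce^{-ck}K_N^2 .
\]
\end{lemma}

\begin{proof}
Call a domain $W$ of generation $j$ \emph{small} if $C_1r_j\ge1$ and $W\subset y+B_{C_1r_j}$ for every $y\in W$. If the constant $C_1$ is large enough, then on $\mathcal G_k(x)$ every non-empty $D_N^j(x)$ with $j\ge k$ is small. For $j>J$ this holds because $D_N^J(x)$ has a bounded number of sites, so that only a bounded number of generations follow it. Put
\[
m_j(W):=\frac1{K_N}\sum_{y\in W}q_{W-y}(a_N-j-1).
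\]
For small $W$, Lemma~\ref{L:potter} and \eqref{E:beta} give
\begin{equation}\label{E:small}
m_j(W)\le Ce^{(\theta+\epsilon)j}e^{-\beta j(2+\Lambda-\epsilon)}\le Ce^{-cj}.
\end{equation}

We sort the pairs $x,y\in\Gamma_{N,k}$ that share a domain of generation $k$ by the last generation $j\ge k$ in which they share a domain. This domain $W$ is small. The sets $D_N^{j+1}(x)$ and $D_N^{j+1}(y)$ are disjoint, and they are empty if $x=y$. Given $\FF_{N,j+1}$, the events $\{h(x)\ge a_N\}$ and $\{h(y)\ge a_N\}$ are therefore independent; an empty domain makes the corresponding event deterministic. By monotonicity, their conditional probabilities are at most $q_{W-x}(a_N-j-1)$ and $q_{W-y}(a_N-j-1)$. Hence
\[
\frac1{K_N^2}E\sum_W|\Gamma_{N,k}\cap W|^2\le\sum_{j\ge k}E\sum_{\substack{W\text{ small}\\\text{of generation }j}}m_j(W)^2 .
\]
Bound one factor $m_j(W)$ by \eqref{E:small}. The sum of the other factor over $W$ has mean at most $K_N^{-1}\sum_yP(h(y)\ge a_N-1)$, which is bounded by \eqref{E:first}.
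\end{proof}

\begin{proposition}\label{P:lln}
For each bounded $\varphi$ and each $k$,
\[
\limsup_{N\to\infty}E\Bigl|\langle\zeta_N,\varphi\rangle-E\bigl(\langle\zeta_N,\varphi\rangle\,\big|\,\FF_{N,k}\bigr)\Bigr|\le C\|\varphi\|_\infty e^{-ck}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:bad}, restricting $\zeta_N$ to $\Gamma_{N,k}$ changes each of the two terms by at most $C\|\varphi\|_\infty e^{-ck}$ in $L^1$. Once $a_N\ge k$, the set $\Gamma_{N,k}$ lies in the domains of generation $k$. Given $\FF_{N,k}$, its intersections with these domains are independent. The mean conditional variance of the restricted integral is thus at most $C\|\varphi\|_\infty^2e^{-ck}$, by Lemma~\ref{L:second}. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Identification of the conditional expectation}
We now work in a coupling in which the loops converge almost surely, as in Theorem~\ref{T:CN}. The domains of generation $k$ are not smooth, so Proposition~\ref{P:one} does not apply to them directly. It does give a lower bound, and conservation of the mean does the rest.

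\begin{proposition}\label{P:cond}
For each $\varphi\in C(\overline D)$ and each $k$,
\[
E\bigl(\langle\zeta_N,\varphi\rangle\,\big|\,\FF_{N,k}\bigr)\ \underset{N\to\infty}\longrightarrow\ \langle Z^D_{\nu,k},\varphi\rangle\qquad\text{in }L^1 .
\]
\end{proposition}

\begin{proof}
Let $x_N$ be the site whose hexagon contains $Nx$. Hexagons have area $\sqrt3/2$. For $a_N\ge k$, the conditional expectation therefore equals $\int\varphi(x_N/N)Y_N(x)\,dx$, where the integral is over $\{x\colon x_N\in D_N\}$ and
\[
Y_N(x):=\frac{q_{D_N^k(x_N)-x_N}(a_N-k)}{Q(N,a_N)} .
\]
Fix $x\in D$ and put $Y(x):=e^{\theta k}\crad(x,D^k(x))^\Lambda$. Let $V\in\mathfrak D$ be the image of $(1-\epsilon)\D$ under a conformal map of $\D$ onto $D^k(x)$ that sends $0$ to $x$. By Lemma~\ref{L:cara}, almost surely $V_N\subset D_N^k(x_N)$ for large $N$. Monotonicity and Proposition~\ref{P:one} give $\liminf_NY_N(x)\ge(1-\epsilon)^\Lambda Y(x)$. Hence $\liminf_NY_N(x)\ge Y(x)$ almost surely. On the other hand, Proposition~\ref{P:one} for $D$ and Theorem~\ref{T:SSW} give
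\[
EY_N(x)=\frac{P(h(x_N)\ge a_N)}{Q(N,a_N)}\ \longrightarrow\ \crad(x,D)^\Lambda=EY(x).
\]
Dominated convergence shows that $E(Y(x)-Y_N(x))^+\to0$, and so $E|Y_N(x)-Y(x)|\to0$. These expectations are bounded uniformly in $x$ by \eqref{E:first}, so we may integrate over $x$.
\end{proof}

\section{Proofs of main theorems}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The formula for $K_N$ follows from Lemma~\ref{L:level}. By Theorem~\ref{T:SSW}, $\langle Z^D_{\nu,k},\varphi\rangle$ is an $L^1$-bounded martingale in $k$ for each $\varphi\in C(\overline D)$. Using a countable dense set of such $\varphi$, we see that $Z^D_{\nu,k}$ converges weakly on $\overline D$, almost surely, to a finite measure $Z^D_\nu$. Propositions~\ref{P:lln} and~\ref{P:cond} give
\[
\limsup_{N\to\infty}E\bigl|\langle\zeta_N,\varphi\rangle-\langle Z^D_{\nu,k},\varphi\rangle\bigr|\le C\|\varphi\|_\infty e^{-ck}.
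\]
Hence $\langle Z^D_{\nu,k},\varphi\rangle$ is Cauchy in $L^1$, and both it and $\langle\zeta_N,\varphi\rangle$ converge in $L^1$ to $\langle Z^D_\nu,\varphi\rangle$.

Now apply this to the sequence $a_N+b$ with $b\in\Z$. The limit measure is unchanged, while the normalization is multiplied by $e^{-\theta b}+o(1)$, by Lemma~\ref{L:level}. Therefore
\[
\int\varphi(x)1_{\{i\ge b\}}\,\eta^D_N(dx\,di)\ \longrightarrow\ e^{-\theta b}\langle Z^D_\nu,\varphi\rangle\qquad\text{in }L^1 .
\]
Every continuous function with compact support in $\overline D\times(\Z\cup\{+\infty\})$ is a uniform limit of linear combinations of such integrands, with $b$ bounded below. This proves \eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prop}]
For $D\in\mathfrak D$, the previous proof gives the convergence. It also gives (1), because the convergence holds in $L^1$; in particular $\partial D$ carries no mass. If the loop ensembles in $D$ and $f(D)$ are images of each other, a change of variables in \eqref{E:Zk} yields
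\[
Z^{f(D)}_{\nu,k}\circ f(dx)=|f'(x)|^{2+\Lambda}Z^D_{\nu,k}(dx).
\]
Applied to compactly supported test functions, this extends the convergence and (1) from $\D$ to all $D$, and proves (2).

On a domain $W$ of generation $k$ we have $Z^D_{\nu,k+j}=e^{\theta k}Z^W_{\nu,j}$, and hence $Z^D_\nu=e^{\theta k}Z^W_\nu$. By (1) and the Markov property of $\CLE$, these restrictions account for all of the expected mass. This proves (3).

By (1) and (2), the probability that $Z^D_\nu\ne0$ is positive and does not depend on $D$. There are infinitely many domains of generation one, so (3) forces this probability to be one. Every non-empty open subset of $D$ contains a domain of some generation, and (4) follows.

For (5), consider the measure $Z^D_\nu(dx)\,dP$, normalized to have mass one. By (1) and (3), it gives $x$ and the first $k$ generations the same joint law as the normalization of $Z^D_{\nu,k}(dx)\,dP$ does. Under it, the decrements of $\log\crad(x,D^k(x))$ are therefore i.i.d., with the law of the variable $\Delta$ in Theorem~\ref{T:SSW} weighted by $e^{\theta-\Lambda\Delta}$. Differentiating $Ee^{\theta-\Lambda(\theta)\Delta}=1$ shows that their mean is $1/\nu$. The strong law of large numbers gives (5).
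\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:size}]
The first part follows from Theorem~\ref{T:main} and Theorem~\ref{T:prop}(4). It shows that, for each $\nu<\nu_\star$, the maximum is at least $\nu\log N$ with probability tending to one. For $\nu>\nu_\star$, a union bound and Lemma~\ref{L:level} bound the same probability by
\[
|D_N|\,Q\bigl(C_0N,\lceil\nu\log N\rceil\bigr)=N^{2-I(\nu)+o(1)}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fpp}]
The identity in law follows from Lemma~\ref{L:tree}, since the two rules give trees with the same law. Let $D',D''\subset D$ be discs with disjoint closures. For $x\in D'_N$ and $y\in D''_N$ we have $T(x,y)\ge T^{D'_N}(x)+T^{D''_N}(y)$, which gives the lower bound. With probability tending to one as $K\to\infty$, uniformly in large $N$, some blue circuit in $B_{KN}$ surrounds $D_N$. Every path from $D_N$ to the complement of $B_{KN}$ meets this circuit. Hence $T(x,y)\le T^{B_{KN}}(x)+T^{B_{KN}}(y)$ for all $x,y\in D_N$, which gives the upper bound.
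\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}

We begin with the facts quoted about the nested $\CLE$; see \cite{CN1,CN2,Sh}. Its law is conformally invariant, and only finitely many loops have diameter above a given $\epsilon>0$. Given the domains of generation $k$, the loops inside them form independent copies of $\CLE$. There are infinitely many domains of generation one. A given point almost surely lies on no loop and is surrounded by infinitely many. Lattice loops are oriented with blue on their left.

\begin{theorem}[Camia and Newman \cite{CN1,CN2}]\label{T:CN}
Let $D\in\mathfrak D$. The loops in $D_N$, scaled by $1/N$, can be coupled with the oriented nested $\CLE$ in $D$ so that the following holds almost surely. For each $\epsilon>0$ and all large $N$, every loop of diameter above $\epsilon$ in either collection is within $\epsilon$ of a loop in the other, in the uniform distance modulo orientation-preserving reparametrization.
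\end{theorem}

\begin{theorem}[Schramm, Sheffield and Wilson \cite{SSW}]\label{T:SSW}
For $x\in D$ and $k\ge0$, the variable $\log\crad(x,D^k(x))-\log\crad(x,D^{k+1}(x))$ is independent of the first $k$ generations. It has the law of a positive random variable $\Delta$ with
\[
Ee^{-\lambda\Delta}=\Bigl[2\cos\Bigl(\frac\pi3\sqrt{1-12\lambda}\Bigr)\Bigr]^{-1},\qquad\lambda\ge0.
\]
\end{theorem}

By \eqref{E:Lambda}, this gives $Ee^{\theta-\Lambda(\theta)\Delta}=1$, which is the martingale property used above.

\begin{lemma}\label{L:cara}
In the coupling of Theorem~\ref{T:CN}, let $x_N/N\to x\in D$ and use the alternating rule. Almost surely, for each $k$, the domain $D_N^k(x_N)/N$ converges to $D^k(x)$ in the Carath\'eodory sense with respect to $x$. In particular, the conformal radius and the distance to the boundary converge, and each compact subset of $D^k(x)$ is eventually covered.
\end{lemma}

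\begin{proof}
Let $\gamma_k$ be the $k$-th $\CLE$ loop around $x$, and suppose that rescaled lattice loops converge to it. They eventually surround $x_N/N$. Consider the component of $x_N$ among the sites that do not touch the lattice loop. After scaling, it eventually covers each compact subset of $D^k(x)$. Each point of $\partial D^k(x)$ lies on $\gamma_k$, so it is a limit of points outside this component. This is Carath\'eodory convergence to $D^k(x)$. For the $k$-th lattice loop around $x_N$, the component in question is $D_N^k(x_N)$.

It remains to show that the $k$-th lattice loop converges to $\gamma_k$. Each $\gamma_j$ is a limit of lattice loops around $x_N$. Each subsequential limit of such loops with diameters bounded below is one of the $\gamma_j$. Conformal radii decrease along the lattice loops, and decrease strictly along the $\gamma_j$. Hence the first lattice loop converges to $\gamma_1$. If the $k$-th converges to $\gamma_k$, the next can only accumulate at $\gamma_k$ or $\gamma_{k+1}$. The former is impossible, because consecutive lattice loops wind around $x_N$ in opposite directions.
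\end{proof}

The last proof uses the Russo--Seymour--Welsh (RSW), Harris and van den Berg--Kesten (BK) inequalities; see \cite{BR}. Part (1) is a variant of an estimate of Aizenman \cite{Ai}.

\begin{proof}[Proof of Lemma~\ref{L:perc}]
(1) If $\sigma_r>k$, then $\partial U^1,\dots,\partial U^k$ contain $k$ disjoint yellow circuits around $0$, each of diameter at least $r$. None of them surrounds a site of $U^c$, so each comes within distance $Kr+1$ of the origin. This bounds $\sigma_r$ when $r$ is bounded. For larger $r$ it gives $\sigma_r\le X+1$, where $X$ is the maximal number of disjoint yellow paths of diameter at least $r/2$ in $B_{(K+2)r}$.

Fix a large integer $m$ and let $r/m$ be large. Cover $B_{(K+2)r}$ by $O_K(m^2)$ squares of side $6r/m$, centered on a grid of spacing $r/m$. Let $X_S$ be the maximal number of disjoint yellow paths of diameter at least $r/m$ in the square $S$. Each path counted by $X$ contains at least $cm$ disjoint subpaths of this kind, so $cmX\le\sum_SX_S$. RSW and Harris give $P(X_S\ge1)\le1-c$, and then BK gives $P(X_S\ge j)\le(1-c)^j$. Each square meets a bounded number of others. By H\"older's inequality and independence, there is thus an absolute $c'>0$ with $Ee^{c'mX}\le e^{C_Km^2}$. Now take $m\ge\lambda/c'$.

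(2) By \eqref{E:circuit}, the event $\{\rho(U^1)<t\}$ depends only on the colors outside $B_t$. For $\rho(U^1)<t/K$ it is necessary, in addition, that no yellow circuit in $B_t\smallsetminus B_{t/K}$ surrounds $B_{t/K}$. This event is independent of the first, and has probability at most $CK^{-\alpha}$ by RSW.

(3) Let $\mu_r$ be $p(B_{2r},\cdot)$ conditioned on $\{W\colon B_{r/4}\subset W\subset B_{r/2}\}$. By RSW, this set has probability bounded below for $r\ge r_0$. Fix $W$ in it. The first step from $B_{2r}$ leads to $W$ exactly when $\partial W$ is yellow and the following event $A_W$ occurs: every site of $\partial W$ has a neighbor joined to $B_{2r}^c$ by a blue path that avoids $W\cup\partial W$.

Let $A$ be the event that there are blue circuits around the origin in $B_{2r}\smallsetminus B_r$ and in $B_{4Kr}\smallsetminus B_{2Kr}$, and a blue crossing of $B_{4Kr}\smallsetminus B_r$. Then $P(A)\ge c_K$ by RSW and Harris. The outer circuit meets $U^c$, because $U^c$ is connected, unbounded, and comes within distance $Kr$ of the origin. On $A\cap A_W$, the paths in the definition of $A_W$ meet the inner circuit and so extend to $U^c$. If moreover $\partial W$ is yellow, then $U^1=W$. Both $A$ and $A_W$ are increasing in blue and independent of the colors of $\partial W$. Harris' inequality now gives $p(U,W)\ge c_K\,p(B_{2r},W)$, which proves the claim.
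\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai} M. Aizenman, On the number of incipient spanning clusters, \emph{Nuclear Phys. B} 485 (1997).
\bibitem{APS} J. Aru, E. Powell and A. Sep\'ulveda, Liouville measure as a multiplicative cascade via level sets of the Gaussian free field, \emph{Ann. Inst. Fourier} 70 (2020).
\bibitem{Be} N. Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{Bi} J. D. Biggins, Martingale convergence in the branching random walk, \emph{J. Appl. Probab.} 14 (1977).
\bibitem{BL} M. Biskup and O. Louidor, On intermediate level sets of two-dimensional discrete Gaussian Free Field, arXiv:1612.01424.
\bibitem{BR} B. Bollob\'as and O. Riordan, \emph{Percolation}, Cambridge University Press, 2006.
\bibitem{CN1} F. Camia and C. M. Newman, Two-dimensional critical percolation: the full scaling limit, \emph{Comm. Math. Phys.} 268 (2006).
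\bibitem{CN2} F. Camia and C. M. Newman, $\mathrm{SLE}_6$ and $\CLE$ from critical percolation, in \emph{Probability, Geometry and Integrable Systems}, MSRI Publ. 55, 2008.
\bibitem{Da} O. Daviaud, Extremes of the discrete two-dimensional Gaussian free field, \emph{Ann. Probab.} 34 (2006).
\bibitem{GPS} C. Garban, G. Pete and O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, \emph{J. Amer. Math. Soc.} 26 (2013).
\bibitem{Ke} H. Kesten, The incipient infinite cluster in two-dimensional percolation, \emph{Probab. Theory Related Fields} 73 (1986).
\bibitem{KZ} H. Kesten and Y. Zhang, A central limit theorem for ``critical'' first-passage percolation in two dimensions, \emph{Probab. Theory Related Fields} 107 (1997).
\bibitem{Mc} D. McDonald, On local limit theorem for integer-valued random variables, \emph{Theory Probab. Appl.} 24 (1979).
\bibitem{MWW1} J. Miller, S. S. Watson and D. B. Wilson, Extreme nesting in the conformal loop ensemble, \emph{Ann. Probab.} 44 (2016).
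\bibitem{MWW2} J. Miller, S. S. Watson and D. B. Wilson, The conformal loop ensemble nesting field, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{Nu} E. Nummelin, A splitting technique for Harris recurrent Markov chains, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978).
\bibitem{OA} OpenAI, Square-lattice FK interfaces and nested loops for $1\le q<4$, preprint, github.com/openai/math, September 2026.
\bibitem{SSW} O. Schramm, S. Sheffield and D. B. Wilson, Conformal radii for conformal loop ensembles, \emph{Comm. Math. Phys.} 288 (2009).
\bibitem{Sh} S. Sheffield, Exploration trees and conformal loop ensembles, \emph{Duke Math. J.} 147 (2009).
\bibitem{Sm} S. Smirnov, Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris} 333 (2001).
\bibitem{Y1} C.-L. Yao, Limit theorems for critical first-passage percolation on the triangular lattice, \emph{Stochastic Process. Appl.} 128 (2018).
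\bibitem{Y2} C.-L. Yao, Asymptotics for 2D critical and near-critical first-passage percolation, \emph{Probab. Theory Related Fields} 175 (2019).
\end{thebibliography}

\end{document}
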